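# Folded Morse flow trees and the Hecke algebra, without holomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan proved that counting folded Morse flow trees for $\kappa$ wrapped cotangent fibers of the plane gives the Hecke algebra of $\mathfrak S_\kappa$. His proof passes through higher-dimensional Heegaard Floer homology. We give a direct, finite-dimensional proof. Trees with a finite root make the Morse algebra act on the Hecke algebra, and a half twist of the root shows that this action commutes with right multiplication.

## 1. Introduction

Let $\Lambda=\mathbb F_2[[\hbar]]$ and $W=\mathfrak S_\kappa$. The Hecke algebra $H=H_\kappa$ is generated over $\Lambda$ by elements $T_s$, for $s=(\alpha\ \ \alpha{+}1)$, subject to the braid relations and $T_s^2=1+\hbar T_s$. It has a basis $(T_w)_{w\in W}$ with $T_{\rm id}=1$ and

$$
T_wT_s=\begin{cases}T_{ws}&\text{if }w(\alpha)<w(\alpha+1),\\ T_{ws}+\hbar T_w&\text{if }w(\alpha)>w(\alpha+1);\end{cases}\tag{1}
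$$

see [GP, §4.4].

**Previous work.** The main theorem of Yuan [Y, Theorem 1.2] is

$$\operatorname{End}_{Mor}\Big(\bigsqcup_{a=1}^\kappa T^*_{q_a}\mathbb R^2\Big)\cong H_\kappa .$$

He first constructs a Morse $A_\infty$-category. Extending Abouzaid's method [Ab], he then compares it with the Floer category of [CHT] by counting holomorphic curves attached to flow trees. Finally he quotes the computation of the Floer algebra by Honda–Tian–Yuan [HTY1] and Tian–Yuan [TY]. I know of no other proof. Among later papers, [HKTY] studies a different Morse model, on loop spaces, and [HTY2] sketches an adiabatic comparison of folded trees with holomorphic curves.

**What is new.** We prove the theorem from (1), Sard's theorem and the mod 2 degree. The proof has three steps.

1. Counting trees rooted at a fixed configuration of $\kappa$ points assigns to each morphism an operator on $H$, compatibly with products.
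2. A half twist of two adjacent points shows that these operators commute with right multiplication by $T_s$. The only tree we must find explicitly has one edge.
3. The operators are therefore left multiplications. Reduction modulo $\hbar$ shows that each left multiplication occurs exactly once.

We use no Floer theory and no lemma of [Y]. We allow all the wrappings and generic metric data allowed there, and we do not need its conditions (C3) and (C4). Associativity of the Morse product comes out as a consequence. We do not address the other results of [Y], namely the category for other surfaces and the comparison functor.

**Borrowed ideas.** The two moves on trees, the action argument for a missing move, and the use of non-parallel gradients in §5 come from [Y, Lemma 2.7 and Appendix B]. We prove the versions we need. The wall-crossing in §4.4 is in the spirit of spectral networks [GMN, NY, HTY2]. Commuting monodromy actions play a similar role in Springer theory [Gr].

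## 2. Definitions and statement

### Functions

Identify $\mathbb R^2$ with $\mathbb C$. Let $g_0$ be the Euclidean metric and $D$ a large closed disc about $0$. The successive wrappings of the fibers are the graphs of the differentials of tuples $f_i=(f_{i,1},\dots,f_{i,\kappa})$, for $i=0,\dots,n$, where $n\ge2$. We use only two properties.

* **(F1)** For $a\ne b$, the gradient of $f_{i,a}-f_{i,b}$ is nowhere zero, and it is constant outside $D$.
* **(F2)** For $i<j$, the function $f_{i,a}-f_{j,b}$ has positive radial derivative outside $D$. It has exactly one critical point, a nondegenerate minimum.

Property (F1) is disjointness together with (C1) of [Y, §2.4]. Property (F2) follows from (C2) and the arrangement made there that all generators have degree zero: all critical points are then minima, and by Poincaré–Hopf there is exactly one.

Thus $\hom(f_i,f_j)$ has a $\Lambda$-basis $(q_\sigma)_{\sigma\in W}$, where $q_\sigma$ consists of the critical points of the functions $f_{i,a}-f_{j,\sigma(a)}$. For degree reasons the only operation is $\mu^2$.

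### Trees

We regard the $\kappa$ sheets of Yuan's ribbon graph as the coordinates of one map from a tree to $X=\mathbb C^\kappa$. For $x\in X$, $w\in W$ and a tuple of functions $h$, put

$$xw=(x_{w(1)},\dots,x_{w(\kappa)}),\qquad h^w(x)=\sum_\alpha h_{w(\alpha)}(x_\alpha).$$

Then $h^{wu}(xu)=h^w(x)$.

A *tree* is a trivalent tree embedded in a disc, with its univalent vertices on the boundary. One of these, drawn at the bottom, is the *root*. Each of the others is an *input* or a *fold* (a marginal vertex in [Y]). Every complementary region has a label $(i,w)$, with $0\le i\le n$ and $w\in W$, subject to three rules.

* Crossing an input edge from left to right changes $(i,w)$ to some $(j,\sigma w)$ with $j>i$. That input is then $q_\sigma\in\hom(f_i,f_j)$.
* Crossing a fold edge changes $(i,w)$ to $(i,wt)$ for a transposition $t$.
* The two sides of every edge have different labels.

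For an edge $e$ with left label $(i,w)$ and right label $(j,w')$, put $f_e=f_j^{w'}-f_i^w$. The edge is a *stem* edge if $i<j$ and *marginal* if $i=j$. Its permutation in [Y] is $w'w^{-1}$. To *apply* $u\in W$ to a tree is to replace every label $(i,w)$ by $(i,wu)$.

A *branch* is an edge together with everything above it. It is marginal if that edge is. We will use the following observation.

> $(*)$ A marginal branch whose folds all have the same transposition is a single edge.

Otherwise two of its fold edges share a vertex, and the edge below them violates the third rule.

Input edges have length $\infty$. Other stem edges have lengths $l(e)\in[0,\infty]$, and marginal edges have lengths in $[0,\infty)$. A tree is *ordinary* if its root edge is a stem edge whose length is fixed at $\infty$. Ordinary trees are taken up to the action of $W$. If the root edge has labels $(i,w)$ and $(j,\sigma w)$, the *output* is $q_\sigma$.

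The variable lengths of a tree range over a product of intervals, its *cell*. A *facet* is a face of codimension one. On a facet where a non-root edge $e$ has length zero, there is a *move* to a facet of another cell.

* **Rotation.** If $e$ joins two trivalent vertices, contract it and expand the resulting vertex in the other way. This move is undefined if the new edge would violate the third rule.
* **Flip.** If $e$ is a fold edge with transposition $t$, exchange it with the other branch growing from the same vertex, and apply $t$ to that branch.

Both moves are involutions.

### The product

*Metric data* assign a metric $g$ on $\mathbb C$ to each point of each ordinary tree with given lengths, independently of the labels. The following are the conventions of [Y, §§2.2–2.4], with the smoothness, boundedness and matching used there written out.

* **(G1)** The metrics equal $g_0$ outside $D$ and are uniformly equivalent to $g_0$ over each cell. On the finite edges they depend continuously on the lengths and on the point of the tree. This dependence is smooth along each edge over each open face. They agree on facets related by a move.
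* **(G2)** They equal $g_0$ on the closed root and input edges. When a stem edge becomes infinite, they become the data of the two trees obtained by cutting it.

Define positions $x\in X$ from the bottom of the tree upward. At the top of an infinite edge $e$, let $x$ be the unique critical point of $f_e$. Along a finite edge, follow $\dot x=\nabla_g f_e$ for time $l(e)$. If there are $r$ folds, we obtain a map $F$ from the cell to $\mathbb C^r$, whose component at a fold with transposition $(\alpha\,\beta)$ is $x_\alpha-x_\beta$. A *solution* is a zero of $F$.

By (F2), the quantities $\max(|x_\alpha|,\operatorname{radius}D)$ do not increase along a stem edge. On bounded sets away from its critical point, $f_e$ increases at a definite rate. So the top of a long stem edge is close to the critical point, uniformly for bounded initial positions. Hence $F$ is continuous on the whole cell. It is smooth on each open face.

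The solutions with finite variable lengths are Yuan's folded Morse flow trees. Indeed, convergence along the input edges is automatic, and only the constant trajectory converges backward to the output.

The product is defined in [Y] for generic metric data. What genericity means there (Lemma 2.6 and Appendix B), and all that we assume, is the following condition on finite lengths.

* **(R)** Ordinary trees with one input and at least one fold have no solutions. For ordinary trees with two inputs, all solutions lie in open cells and are nondegenerate zeros of $F$.

Let $\mathcal M^r(\sigma,\sigma';\sigma'')$ be the collection of ordinary trees with $r$ folds, inputs $q_\sigma\in\hom(f_i,f_j)$ and $q_{\sigma'}\in\hom(f_j,f_k)$, and output $q_{\sigma''}$. Writing $\#$ for the number of solutions modulo 2,

$$\mu^2(q_{\sigma'},q_\sigma)=\sum_{r,\sigma''}\hbar^r\,\#\mathcal M^r(\sigma,\sigma';\sigma'')\,q_{\sigma''}.$$

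Here $r=\kappa-\chi$ in the notation of [Y]. Finiteness of the counts follows from Lemma 1 below.

**Theorem.** *Assume (F1), (F2), (G1), (G2) and (R). There are $\Lambda$-linear isomorphisms $\Phi_{ij}\colon\hom(f_i,f_j)\to H_\kappa$, for $i<j$, such that*

$$\Phi_{ik}\big(\mu^2(\eta,\xi)\big)=\Phi_{jk}(\eta)\,\Phi_{ij}(\xi)\qquad(i<j<k).$$

*In particular, $\operatorname{End}_{Mor}(\bigsqcup_a T^*_{q_a}\mathbb R^2)\cong H_\kappa$.*

To regard $\mu^2$ as the product of one algebra, one must identify $\hom(f_0,f_1)$, $\hom(f_1,f_2)$ and $\hom(f_0,f_2)$, for instance by continuation elements. We prove the last assertion for every identification that makes $\mu^2$ a unital product.

## 3. Two tools

### Families

In an *anchored* tree the root edge is treated like any other edge, and the flow starts at a prescribed point $y\in X$ with distinct coordinates, the *anchor*.

We also allow cells that describe a finite list of trees, each ordinary or anchored, together with some parameters in $[0,1]$. The *index* of a cell is its dimension minus twice the number of folds. A tree with $m$ inputs and $r$ folds has $2(m+r)-1$ edges. Its index is therefore $m-2$ if it is ordinary and $m-1$ if it is anchored.

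A facet is *inner* if it is given by a non-root edge having length zero. A *family* $\mathcal F$ is a finite set of cells of the same index, in which the inner facets are paired by the moves whenever these are defined. It carries metrics satisfying (G1), and anchors depending smoothly on the parameters, all agreeing on paired facets.

The remaining facets are *outer*. They are of three kinds:

* a parameter equals $0$ or $1$;
* a stem edge is infinite, in which case we cut it, and the upper piece is an ordinary tree;
* a root edge has length zero, in which case we delete it, leaving two trees with the same anchor.

If that root edge is itself a fold edge, the facet has no solutions and we discard it. The outer facets form a family $\partial\mathcal F$ of index one less.

### Perturbations

Fix a homeomorphism $l\mapsto\bar l$ from $[0,\infty]$ to $[0,2]$, smooth on $[0,\infty)$, with $\bar l\le l$ and with equality for $l\le1$.

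A *perturbation* assigns a vector $Y\in X$ to each side of each edge. These vectors are continuous on cells, smooth on open faces, and agree on paired facets away from the moved edge. We impose one more condition, in terms of the walk around a tree that starts and ends at its root:

> Two consecutive sides that both have length zero have the same vector.

The perturbation changes $F$ as follows. After flowing along an edge $e$ with labels $(i,w)$ and $(j,w')$, the position jumps by

$$\bar l(e)\,\big(Y_{\rm right}\,w'-Y_{\rm left}\,w\big).$$

Perturbations are always uniformly small compared with the bounds given by (F1) and (G1). A family may already carry one, and further ones are then added to it.

With or without a perturbation, the solutions on paired facets correspond bijectively. For a rotation the equations are the same. For a flip, the fold equation says that $t$ fixes the position at the vertex, so we may replace $x$ by $xt$ on the moved branch.

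**Lemma 1.** *Let $B$ be a marginal branch whose fold equations hold. Let $|B|$ be its total length, $y$ its bottom position, and $(i,w),(i,w')$ the labels of its lowest edge. For any tuple of functions $h$, define $h_e$ as $f_e$ was defined, with $h$ in place of $f_i$. Then*

$$\sum_{e\subset B}\big[h_e(x_{\text{top of }e})-h_e(x_{\text{bottom of }e})\big]=h^w(y)-h^{w'}(y).\tag{2}$$

*Moreover,*

$$c\,|B|\le f_i^w(y)-f_i^{w'}(y)\le C\max_{\alpha,\beta}|y_\alpha-y_\beta|,\tag{3}$$

*where $c,C>0$ depend only on the functions and the bounds on the metrics.*

*Proof.* At a trivalent vertex, the function $h_e$ of the lower edge is the sum of those of the two upper edges. At a fold, $h_e$ vanishes. So the sum in (2) telescopes.

Now take $h=f_i$. By (F1), $|df_e|$ is bounded above and away from zero. The flow therefore increases $f_e$ by at least a constant times $l(e)$, while the jump changes it by $O(|Y|\,l(e))$. This gives the first inequality. The second holds because $f_i^w-f_i^{w'}$ is Lipschitz and vanishes when all coordinates are equal. ∎

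Positions on stem edges are bounded, so (3) bounds the marginal lengths of solutions. Thus the solutions of a family lie in a compact set, independent of the perturbation. In particular, a closed face without solutions still has none after a sufficiently small perturbation.

Call a family of index zero *closed* if it has no solutions on outer facets. Call it *regular* if all its solutions lie in open cells and are nondegenerate.

**Proposition 2.**

(a) *A closed family $\mathcal F$ can be made regular by arbitrarily small perturbations. The number of solutions modulo 2 is the same for all sufficiently small such perturbations. We denote it by $\#\mathcal F$.*

(b) *If $\mathcal F$ has index one and $\partial\mathcal F$ is closed, then $\#\partial\mathcal F=0$.*

The proof is in §5. By its definition, $\#$ is additive and is unchanged by sufficiently small perturbations. It is also multiplicative, since a product of regular families is regular.

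## 4. Proof of the theorem

### 4.1. The anchor

Let $p_{i,a}\in\mathbb C$ be the constant value of $\nabla(f_{i,a}-f_{i,1})$ outside $D$. For fixed $i$ these points are distinct. Rotate the plane and renumber each tuple so that

$$\operatorname{Im}p_{i,1}<\dots<\operatorname{Im}p_{i,\kappa}\qquad\text{for all }i.$$

Let $\Delta$ be a small disc centered at a real point outside $D$. Consider a solution on a marginal tree $B$ with metric $g_0$ and anchor $y\in\Delta^\kappa$. If $\Delta$ is small enough, (3) shows that $|B|\le1$ and that all coordinates stay outside $D$. This choice of $\Delta$ does not depend on $B$.

On an edge with labels $(i,w),(i,w')$ we then have $\dot x_\alpha=p_{i,w'(\alpha)}-p_{i,w(\alpha)}$. Apply (2) with $h_a(\zeta)=\operatorname{Im}p_{i,a}\cdot\operatorname{Im}\zeta$. Each $h_e$ increases at the rate $\sum_\alpha(\operatorname{Im}\dot x_\alpha)^2$, which is bounded away from zero. Hence

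$$|B|\le C'\max_\alpha|\operatorname{Im}y_\alpha|.\tag{4}$$

If $y$ is real, this forces $|B|=0$, and then no fold equation can hold. So **a Euclidean marginal tree with a real anchor in $\Delta^\kappa$ has no solutions**. Fix such an anchor $y$, with $y_1<\dots<y_\kappa$.

### 4.2. The operators

We first put metrics on anchored trees. For a non-input stem edge $e$, regard its branch as an ordinary tree by making $e$ infinite. Let $g^e$ be the given metric data on that branch, extended by $g_0$ to the rest of the tree. Let $\operatorname{ht}(e)$ be the distance from the root to the bottom of $e$, and set

$$\hat g=g_0+\sum_e \exp(-\operatorname{ht}(e))\,\big(1-\exp(-l(e))\big)\,(g^e-g_0).$$

Along a path of length $L$ from the root, the weights sum to $1-\exp(-L)$. So $\hat g$ is everywhere a convex combination of metrics. Edges of length zero have weight zero, so $\hat g$ respects the moves and satisfies (G1). The formula and (G2) also give three facts:

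* On a marginal tree, $\hat g=g_0$.
* If the root edge has length zero, the two remaining trees carry their own metrics $\hat g$.
* If a stem edge is infinite, the lower piece carries its own $\hat g$, and the upper piece carries the given data $g$.

By (R), an ordinary tree with one input and a fold has no solutions even when infinite lengths are allowed: consider its topmost piece. Cutting a two-input ordinary tree always produces such a piece. Hence each $\mathcal M^r$ is a regular family.

Fix $i<j$. Let $\mathcal A^r(\sigma;w,w')$ be the family of all trees anchored at $y$ with $r$ folds, one input $q_\sigma\in\hom(f_i,f_j)$, and root labels $(i,w),(j,w')$. It has index zero. Each outer facet contains either a marginal tree anchored at $y$ or an ordinary one-input tree with a fold. So the family is closed.

Define $\Lambda$-linear operators on $H$ by

$$N_{q_\sigma}T_w=\sum_{r,w'}\hbar^r\,\#\mathcal A^r(\sigma;w,w')\,T_{w'},$$

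and define $N_\xi$ for $\xi\in\hom(f_i,f_j)$ by linearity. A one-input tree without folds is a single edge, so

$$N_{q_\sigma}T_w\equiv T_{\sigma w}\pmod\hbar.\tag{5}$$

### 4.3. Products

Consider the index-one family of trees anchored at $y$ with $r$ folds, inputs $q_\sigma\in\hom(f_i,f_j)$ and $q_{\sigma'}\in\hom(f_j,f_k)$, and root labels $(i,w),(k,w'')$. By the two exclusions just used, only two kinds of outer facet can have solutions.

* The root edge has length zero and the first vertex separates the inputs. These facets form
$$\bigsqcup_{w',\ r_1+r_2=r}\mathcal A^{r_1}(\sigma;w,w')\times\mathcal A^{r_2}(\sigma';w',w'').$$
* An edge below both inputs is infinite. These facets form
$$\bigsqcup_{\sigma'',\ r_1+r_2=r}\mathcal A^{r_1}(\sigma'';w,w'')\times\mathcal M^{r_2}(\sigma,\sigma';\sigma'').$$

Both families are closed, so their counts agree by Proposition 2(b). This says that

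$$N_{\mu^2(\eta,\xi)}=N_\eta N_\xi.\tag{6}$$

### 4.4. A half twist

**Lemma 3.** *Each operator $N=N_{q_\sigma}$ commutes with right multiplication by $T_s$, for every $s=(\alpha\ \ \alpha{+}1)$.*

*Proof.* Call $u\in W$ *ascending* if $u(\alpha)<u(\alpha+1)$. Exactly one of $u$ and $us$ is ascending.

Move the anchor along a smooth path $y(\tau)$ from $y(0)=y$ to $y(1)=ys$, as follows. Slide $y_\alpha$ and $y_{\alpha+1}$ along the real axis to distance $\varepsilon$ from their midpoint. Exchange them by a counterclockwise half turn, and slide them out again. During the turn, $y_\alpha-y_{\alpha+1}$ sweeps once through the directions of the lower half-plane.

*The walls.* By (4), a marginal tree anchored at $y(\tau)$ can have a solution only during the turn, and its length is then $O(\varepsilon)$. For small $\varepsilon$, only the coordinates $\alpha$ and $\alpha+1$ can meet. By $(*)$ the tree is a single edge. If its labels are $(i,u)$ and $(i,us)$, its fold equation is

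$$y_\alpha(\tau)-y_{\alpha+1}(\tau)=2l\,\big(p_{i,u(\alpha)}-p_{i,u(\alpha+1)}\big).\tag{7}$$

This has a solution $(\tau,l)$ exactly when $u$ is ascending. The solution is then unique and nondegenerate. Call this $\tau$ the *$i$-wall* of $u$.

Let $q_\sigma\in\hom(f_i,f_j)$. It suffices to work modulo an arbitrary power of $\hbar$, so only finitely many families are involved.

We may assume that no $i$-wall is a $j$-wall. To arrange this, give every side whose label has first entry $i$ a small constant vector $Y_i$, and likewise for $j$. On the short marginal trees above, this just replaces $p_{i,a}$ by $p_{i,a}+Y_{i,a}$, so a generic choice separates the walls. If the vectors are small enough, the counts at $\tau=0,1$ do not change, and facets with an infinite edge still have no solutions.

*Crossing a wall.* Away from the walls, the anchor $y(\tau)$ defines an operator $N(\tau)$ as in §4.2. For ascending $u$, let $E_u$ send $T_u$ to $T_{us}$ and kill the other basis vectors.

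Let $I$ be an interval containing just one wall $\tau_0$, in its interior. Suppose first that $\tau_0$ is an $i$-wall, and let $Z$ be the set of $u$ whose $i$-wall it is. Apply Proposition 2(b) to $\mathcal A^r(\sigma;w,w')$ with the parameter $\tau\in I$.

If $w\notin Z$, the only outer facets with solutions are at the ends of $I$. The same holds for subintervals. So the count is defined and constant on all of $I$, including at $\tau_0$.

If $w\in Z$, there is one more part of the boundary. It consists of a single fold edge at the root, to the left of a tree in $\mathcal A^{r-1}(\sigma;ws,w')$. Equation (7) fixes $\tau=\tau_0$ and the length of the fold edge, nondegenerately. Since $ws\notin Z$, the second factor is closed at $\tau_0$. So this part is closed. Perturbing only the second factor shows that its count is $\#\mathcal A^{r-1}(\sigma;ws,w')$, which is constant on $I$.

Thus crossing an $i$-wall multiplies $N(\tau)$ on the right by $1+\hbar\sum_{u\in Z}E_u$.

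At a $j$-wall the fold edge is on the right. The same argument, with $Z$ now defined by $j$-walls, shows that the count changes only for $w'=us$ with $u\in Z$. It then changes by $\#\mathcal A^{r-1}(\sigma;w,u)$. So $N(\tau)$ is multiplied on the left by $1+\hbar\sum_{u\in Z}E_u$.

*The whole path.* Every ascending $u$ has one wall of each kind, and $E_uE_{u'}=0$ for all ascending $u,u'$. With $E=\sum_uE_u$, we obtain

$$N(1)=(1+\hbar E)\,N\,(1+\hbar E).$$

On the other hand, applying $s$ to all trees gives $N(1)=SNS$, where $ST_w=T_{ws}$. Since $S^2=1$ and $(1+\hbar E)^2=1$, it follows that $N$ commutes with $(1+\hbar E)S$. By (1), this operator is right multiplication by $T_s$. ∎

### 4.5. Conclusion

Put $\Phi_{ij}(\xi)=N_\xi(1)$. By Lemma 3, $N_\xi$ is left multiplication by $\Phi_{ij}(\xi)$. So (6) is the product formula of the theorem. By (5), $\Phi_{ij}(q_\sigma)\equiv T_\sigma$ modulo $\hbar$, so $\Phi_{ij}$ is invertible over $\Lambda$.

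Finally, suppose the three modules for $f_0,f_1,f_2$ are identified with one module $A$ on which $\mu^2$ has a unit $1_A$. We use Albert's isotopy argument [Al]. Put $u=\Phi_{01}(1_A)$ and $v=\Phi_{12}(1_A)$. Then

$$\Phi_{02}(\xi)=\Phi_{12}(\xi)\,u=v\,\Phi_{01}(\xi).$$

The three maps are bijective, so $u$ and $v$ are units. Hence

$$\Phi_{02}(\mu^2(\eta,\xi))=\Phi_{02}(\eta)\,(vu)^{-1}\,\Phi_{02}(\xi),$$

and $(vu)^{-1}\Phi_{02}\colon A\to H$ is an isomorphism of algebras. ∎

## 5. Proof of Proposition 2

Let $\mathcal F$ have index $\iota\in\{0,1\}$. Walk around the trees of a cell one after another, spending time $\bar l(e)$ on each side of $e$. Given a polynomial $P\colon\mathbb R\to X$, assign to each side the value of $P$ at the time its midpoint is passed. This is a perturbation, because moves preserve the order of the remaining sides.

We add it to $\mathcal F$. Here $P$ ranges over a small ball in the space of polynomials of degree at most a fixed number, chosen larger than the number of sides in any cell.

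**Step 1: a dimension count.** Fix an open face of a cell. A *cluster* is a component of the union of the edges of length zero. The position $x$ is constant on it. If a cluster contains both a root and a fold, there are no solutions, since anchors have distinct coordinates. Suppose that no cluster does.

Consider a cluster without a root that contains $r'$ folds and meets $d\geq1$ edges of positive length. It has $2r'+d-3$ edges. Its $2r'$ real fold equations are linear in its position. Let $2\rho$ be their rank, and retain $2\rho$ independent ones.

By interpolation, $P$ can be varied independently at the midpoints of all sides of positive length. Working upward from the roots, we can therefore move the tops of all edges of positive length independently. So the retained equations, together with those of the folds outside clusters, define a submersion on the product of the face and the ball.

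By Sard's theorem, for almost every $P$ these equations are transverse on the face. Its solutions then form a manifold of dimension

$$\iota-\nu-\sum_{\text{clusters without a root}}(2\rho+d-3).\tag{8}$$

Here $\nu$ counts the other coordinates fixed on the face: parameters at an endpoint, infinite lengths, and edges in clusters containing a root.

Each term in the sum is positive.

* If $\rho=0$, it is the number of edges in the cluster.
* If $\rho\ge2$, it is at least $2$.
* If $\rho=1$, all folds in the cluster have the same transposition, so $(*)$ gives $d\ge2$. The term equals $1$ only when $d=2$. In that case $(*)$ shows that the cluster is a *comb*: an upward path with one fold edge at each vertex.

For $\iota=0$, the perturbed family is therefore regular.

For $\iota=1$, each solution lies in an open cell, in an open facet, or in a face given by a single comb with at least two folds. Solutions in an open facet are nondegenerate zeros of $F$ restricted to that facet. The open comb faces lie in no outer facet, so the perturbed $\partial\mathcal F$ is regular.

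**Step 2: combs are not limits.** Let $\iota=1$, and consider a solution with a comb having at least two folds, with transposition $t=(\alpha\,\beta)$. Write $z(x)=x_\alpha-x_\beta$. Choose two successive folds of the comb. Let $e$ be the edge of the path between them, with labels $(i,w)$ and $(j,w')$. At the position of the cluster, put

$$U=-z\big(\nabla_gf_i^w+Y_{\rm left}\,w\big),\qquad V=z\big(\nabla_gf_j^{w'}+Y_{\rm right}\,w'\big).$$

Since $x_\alpha=x_\beta$ there, (F1) shows that $U$ and $V$ are nonzero. Also, replacing $w$ by $wt$ changes the sign of $U$, and replacing $w'$ by $w't$ changes the sign of $V$.

The two sides of $e$ are passed at different times, because an edge of positive length lies above the comb. Neither time is the midpoint of a side of positive length. We can thus vary $P$ so as to turn $U$ while keeping $V$ and the solution fixed. So parallelism of $U$ and $V$ is one more independent equation. The dimension (8) is zero here. Hence, for almost every $P$, the vectors $U,V$ are linearly independent over $\mathbb R$ at every such solution.

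At a nearby point of the cell, follow $z$ from the lower fold down its edge, along $e$, and up to the other fold. Let $l_1,l_2$ be the lengths of the two fold edges. By the sign changes just noted and the condition on consecutive sides, the total change in $z$ is

$$l_1\big(2V_1+o(1)\big)+l(e)\big(U+V+o(1)\big)+l_2\big(2V_2+o(1)\big).$$

Each of $V_1,V_2$ equals $U$ if the corresponding fold is on the left, and $V$ if it is on the right.

At a solution this change is zero. Applying a real linear functional that is positive on $U$ and $V$ gives $l_1=l(e)=l_2=0$. So the comb solution is not a limit of solutions in the open cell or its open facets.

**Step 3: cancellation.** Still with $\iota=1$, let $M$ be the union of an open cell and its open facets. It is a manifold with boundary. By Lemma 1 and Steps 1–2, the continuous map $F|_M$ has compact zero set. Hence $F|_{\partial M}$ has mod 2 degree zero at $0$. That is, the open facets of each cell together contain an even number of solutions.

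Sum over all cells. Paired inner facets cancel.

On an unpaired inner facet the rotation is undefined. This means that two adjacent marginal branches $B_1,B_2$ start at the same position, with labels $(i,w),(i,w')$ and $(i,w'),(i,w)$. Adding their first inequalities in (3) gives $|B_1|+|B_2|\le0$. So the open facet has no solutions.

We conclude that, **for almost every small $P$, the perturbed family $\partial\mathcal F$ is regular and has an even number of solutions.**

**Step 4: conclusion.** Let $\mathcal F$ be a closed family. Step 1 gives arbitrarily small perturbations that make it regular. Join two sufficiently small perturbations with this property by a straight line. This gives an index-one family $\mathcal F\times[0,1]$ with no solutions on $\partial\mathcal F\times[0,1]$.

Its boundary is regular. The number of boundary solutions modulo 2 is thus a sum of degrees, and it is unchanged by adding a small $P$. By Step 3 it is zero. So the two perturbations give the same count, which proves (a).

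Part (b) is now the conclusion of Step 3. ∎

**Remark.** Only the one-input half of (R) is essential. It makes each $\mathcal M^r$ closed, so Proposition 2 defines $\mu^2$ without the other half, and the proof is unchanged.

For example, take the Euclidean metric everywhere and

$$f_{i,a}(\zeta)=c_i|\zeta|^2+B_a\langle\theta_i,\zeta\rangle,$$

with $c_0>\dots>c_n$, distinct real $B_a$, and pairwise non-parallel $\theta_i$. On a marginal branch for $f_i$, all coordinates move parallel to $\theta_i$. Two points of a generator of $\hom(f_i,f_j)$ differ by a combination of $\theta_i$ and $\theta_j$ with both coefficients nonzero. So no marginal branch starting at a generator satisfies its fold equations, and the one-input condition holds.
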